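\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\NL{\mathrm{NL}}
\newcommand\SO{\mathrm{SO}}
\newcommand\SU{\mathrm{SU}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Res{\operatorname{Res}}
\newcommand\codim{\operatorname{codim}}
\newcommand\Jac{\operatorname{Jac}}

\begin{document}

\title{Noether--Lefschetz components with Picard number three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The very general surface in an irreducible component of the
Noether--Lefschetz locus of $\PP^3$ need not have Picard number two.
For infinitely many degrees, we construct infinitely many components
whose very general member has Picard number three.
\end{abstract}

\maketitle

\section{Introduction}

Let $U_d$ be the space of complex forms of degree $d\geq4$ that define
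smooth surfaces in $\PP^3$. The Noether--Lefschetz locus
$\NL(d)\subset U_d$ consists of the surfaces with Picard number at least
two. By a \emph{component} we mean an irreducible closed subvariety of
$U_d$ which is contained in $\NL(d)$ and is maximal with this property. Its
codimension is at most $\binom{d-1}3$. It is called \emph{general} if
equality holds and \emph{exceptional} otherwise. Its \emph{Picard number}
is that of its very general member.

A component arises by asking for one extra class, so one expects its Picard
number to be two. This is what Lopez \cite{Lopez} finds for surfaces of
large degree containing a given smooth curve. Ciliberto, Harris and Miranda
\cite[p.\,668]{CHM} asked for the Picard group along a general component.
Baldi, Klingler and Ullmo \cite{BKU2} called a component \emph{Picard
exceptional} if its Picard number exceeds two, and proved that the union of
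these components is not Zariski dense. Adhihetty \cite{Adh} proved that
there are at most finitely many for $d=5,6$.

These results leave open whether Picard exceptional components exist, and
we know of no earlier example. It is not enough to find a class whose Hodge
locus has Picard number three. Certain combinations of two coplanar lines
do this \cite{Dan}, but their Hodge loci lie inside the component of
surfaces containing one line. One needs a family out of which \emph{no}
extra class can be deformed.

\subsection{Theorem}\label{main}
{\em Let $d=95571s$ with $s\geq4$. Then $\NL(d)$ has infinitely many
components with Picard number three.}

\medskip
Each of our components is the closure of the family of surfaces
\begin{equation}\label{eq}
Q_0^{37}+Q_0Q_1^{41}+Q_1Q_2^{63}+Q_3^{63}
+\sum_{k=1}^5c_k\,Q_0^{37-7k}\bigl(Q_1^2Q_2^3Q_3^6\bigr)^k=0,
\end{equation}
where the $Q_i$ are forms of degrees $2583s$, $2268s$, $1481s$, $1517s$,
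and $(c_1,\dots,c_5)$ moves on a suitable curve. These components are
exceptional. Thus the expectation fails for arbitrary components, and the
finiteness in \cite{Adh} does not extend to all degrees. The question of
\cite{CHM} for general components remains open.

The surfaces \eqref{eq} are pull-backs of surfaces in a weighted projective
space with an automorphism of order three. This automorphism makes the extra
classes come in pairs. The exponents are chosen so that each extra class
obstructs all deformations that break the symmetry (\S\ref{seed}). We then
show that the pull-backs acquire no new deformations preserving such a class
(\S\S\ref{pull}--\ref{comp}).

Pulling back Noether--Lefschetz loci by finite maps is an idea of Voisin
\cite{V1}, who applied it to quartics to disprove a conjecture of Harris.
The use of the geometric Zilber--Pink theorem of \cite{BKU1} to control
Noether--Lefschetz components comes from \cite{BKU2}.

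\section{Atypical loci are not dense}

By a \emph{variation} we mean a polarized variation of rational Hodge
structures of weight two that admits an integral lattice. Its
\emph{monodromy group} is the identity component of the Zariski closure of
the image of $\pi_1$, computed on the normalization of the base. This group
is semisimple and lies in the generic Mumford--Tate group. Its isotypic
components are subvariations over a finite cover \cite[\S4.2]{HodgeII}. It
is unchanged by passing to a finite cover or a dense open subset, and it can
only shrink under pull-back.

A set of subvarieties is called \emph{dense} if its union is Zariski dense.
We put $K=\Q(\sqrt{-3})$.

\subsection{Proposition}\label{ZP}
{\em Let $V$ be a variation on a smooth irreducible quasi-projective variety
$Z$. Consider the irreducible closed subvarieties $Y\subset Z$ on which $V$
has infinite monodromy.

{\rm(i)} Suppose that the monodromy group of $V$ is $\SO(V)$ and
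$\dim V\geq5$. Then those $Y$ with $\codim Y<h^{2,0}(V)$ whose very general
fibre contains a nonzero Hodge class are not dense.

{\rm(ii)} Suppose that $K$ acts on the variation, making $V$ a hermitian
space, and that the monodromy group is $\SU(V)$. Then those $Y$ with
$\codim Y<2h^{2,0}(V)$ whose very general fibre contains two $K$-independent
Hodge classes are not dense.}

\begin{proof}
Let $\mathcal P$ be the period map. Let $D$ and $D_Y$ be the generic
Mumford--Tate domains of $Z$ and $Y$. In both cases the adjoint generic
Mumford--Tate group of $Z$ is simple over $\Q$. Under this hypothesis, the
geometric Zilber--Pink theorem \cite[Thm.\,3.1]{BKU1} says that the special
subvarieties $Y'$ satisfying
$$
\dim\mathcal P(Y')>0,\qquad
\dim\mathcal P(Z)-\dim\mathcal P(Y')<\dim D-\dim D_{Y'}
$$
are not dense.

We may assume that $Y$ meets the open set where $\mathcal P$ has maximal
rank. Let $Y'$ be the special closure of $Y$. Then $D_{Y'}=D_Y$,
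$\dim\mathcal P(Y')>0$, and
$\dim\mathcal P(Z)-\dim\mathcal P(Y')\leq\codim Y$. Keeping one class of
type $(1,1)$ imposes $h^{2,0}(V)$ independent conditions on $D$. In case
(ii), two $K$-independent classes impose $2h^{2,0}(V)$. Hence $Y'$ satisfies
the displayed inequalities.
\end{proof}

\subsection{Lemma}\label{group}
{\em Let $V=W\perp E$ be a nondegenerate quadratic space over $\Q$, with
$\dim E>\max(4,\dim W)$. Let $M\subset\SO(V)$ be a connected semisimple
$\Q$-subgroup containing $\SO(E)$. Then there is an $M$-stable decomposition
$V=V'\perp V''$ with $V'\subset W$ and $\SO(V'')\subset M$. Moreover $V''$
is the only irreducible $M$-submodule of dimension $>\dim W$.}

\begin{proof}
Decompose the Lie algebra $\mathfrak m\subset\bigwedge^2V$ under $\SO(E)$.
This gives
$$
\mathfrak m=\textstyle\bigwedge^2E\ \oplus\ (E\otimes W'')\ \oplus\
\mathfrak m_0,\qquad W''\subset W,\quad\mathfrak m_0\subset\bigwedge^2W.
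$$
Since $[\mathfrak m_0,E\otimes W'']\subset\mathfrak m$, the algebra
$\mathfrak m_0$ preserves $W''$. So $V''=E\oplus W''$ is the $M$-module
generated by $E$. The radical of $V''$ is $M$-stable and lies in $W''$. A
stable complement to it contains $E$, hence equals $V''$. Thus $V''$ is
nondegenerate. Brackets of elements of $E\otimes W''$ yield
$\bigwedge^2W''$, so $\bigwedge^2V''\subset\mathfrak m$. Take
$V'=V''^\perp$.
\end{proof}

\section{Weighted surfaces with an automorphism of order three}\label{seed}

Give $P=\C[y_0,\dots,y_3]$ the weights
$$
(a_0,a_1,a_2,a_3)=(2583,\,2268,\,1481,\,1517),
$$
and put $a=\sum a_i$ and $e=37\cdot41\cdot63=95571$. The polynomial
$$
G_0=u_0+u_1+u_2+u_3=y_0^{37}+y_0y_1^{41}+y_1y_2^{63}+y_3^{63}
$$
is homogeneous of degree $e$ and has an isolated singularity. Its Jacobian
ring $R$ is defined by
$$
y_1^{41}=-37y_0^{36},\qquad y_2^{63}=-41y_0y_1^{40},\qquad
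y_1y_2^{62}=0,\qquad y_3^{62}=0.
$$
These relations imply $y_0^{37}=y_0^{36}y_2^{62}=0$. So $R$ is spanned by
\begin{equation}\label{basis}
\text{the divisors of }\sigma=y_0^{36}y_1^{40}y_2^{61}y_3^{61}
\quad\text{and}\quad
y_0^{k_0}y_2^{62}y_3^{k_3}\ \ (k_0\leq35,\ k_3\leq61).
\end{equation}
There are $62\cdot94090=\prod(e/a_i-1)$ of these monomials, so they form a
basis.

\subsection{Monomials}
Any monomial can be written uniquely as
$$
y^{[\beta]}=\prod u_i^{\beta_i/63}
=y_0^{(37\beta_0+\beta_1)/63}\,y_1^{(41\beta_1+\beta_2)/63}\,
y_2^{\beta_2}\,y_3^{\beta_3},\qquad\beta\in\Q^4.
$$
Its degree is $e\sum\beta_i/63$. Suppose that this degree is divisible by
$e$. Looking at the primes $41$ and $37$, we find $\beta\in\Z^4$. The
congruences $37\beta_0+\beta_1\equiv41\beta_1+\beta_2\equiv\sum\beta_i\equiv0$
modulo $63$ then say that
$$
\beta\equiv j\,(17,1,22,23)\pmod{63}
$$
for some $j\in\Z/63$. For $j\neq0$, let $\beta(j)$ be the representative
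with entries in $[1,62]$, and set
$$
|j|=\tfrac1{63}\textstyle\sum_i\beta_i(j),\qquad M_j=y^{[\beta(j)]},\qquad
m_j=M_j/(y_0y_1y_2y_3).
$$
We have $|j|+|-j|=4$. Going through $j=1,\dots,31$, one finds that $|j|=1$
exactly for
$$
j\in I=\{3,6,9,12,15\}\cup\{1,4\}\cup\{23,26\}.
$$
So $|j|=3$ for $j\in-I$, and $|j|=2$ in the remaining cases. Explicitly,
\begin{gather*}
M_{3k}=y_0^{37-7k}(y_1^2y_2^3y_3^6)^k\quad(1\leq k\leq5),\qquad
M_1=y_0^{10}y_1y_2^{22}y_3^{23},\\
M_4=y_0^3y_1^3y_2^{25}y_3^{29},\qquad
M_{23}=y_0^8y_1^{15}y_2^2y_3^{25},\qquad
M_{26}=y_0y_1^{17}y_2^5y_3^{31}.
\end{gather*}

\subsection{Lemma}\label{ring}
{\em {\rm(i)} The $m_j$ with $|j|=q$ form a basis of $R_{qe-a}$, and
$m_jm_{-j}=\sigma$.

{\rm(ii)} The $M_i$ with $i\in I$ form a basis of $R_e$.

{\rm(iii)} Let $i\in I$. In $R$ we have $M_im_j=m_{i+j}$ if $i+j\neq0$ and
$|i+j|=|j|+1$, and $M_im_j=0$ otherwise.}

\begin{proof}
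(i) The identity $m_jm_{-j}=\sigma$ is immediate, so each $m_j$ occurs in
\eqref{basis}. Conversely, let $m$ be in \eqref{basis} and suppose that
$y_0y_1y_2y_3m=y^{[\beta]}$ has degree divisible by $e$. Then
$1\leq\beta_3\leq62$, so $j\neq0$. Hence $\beta_2\neq63$ and $m$ divides
$\sigma$. Now $j$ determines $\beta_2$ and $\beta_3$. It next determines the
exponent of $y_1$ modulo $41$, and then that of $y_0$ modulo $37$. So
$m=m_j$.

(ii) Let $y^{[\beta]}$ have degree $e$, so that $\sum\beta_i=63$. The
numbers $\beta_2$, $\beta_3$, $41\beta_1+\beta_2$, $37\beta_0+\beta_1$ are
nonnegative. If $\beta_1<0$, these inequalities force $\beta_0>0$ and
$\beta_1=-1$, and the congruence gives $\beta\geq(46,-1,41,40)$. If
$\beta_0<0\leq\beta_1$, they force $\beta_0=-1$, and
$\beta\geq(-1,37,58,32)$. Both cases are impossible. So $\beta\geq0$, and
$y^{[\beta]}$ is some $u_i$ or some $M_i$ with $i\in I$. The former vanish
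in $R$ and the latter divide $\sigma$.

(iii) If $|i+j|=|j|+1$, then $\beta(i)+\beta(j)=\beta(i+j)$. Otherwise, let
the $63$rd roots of unity act on $y_3$. By (i), the character of $M_im_j$
does not occur in its degree.
\end{proof}

\subsection{The family}
Put $G_t=G_0+\sum_{i\in I}t_iM_i$, with Jacobian ring $R(t)$. Let
$T\subset\C^9$ be a Zariski open neighbourhood of $0$ on which $G_t$ has an
isolated singularity and the $M_i$ form a basis of $R(t)_e$. The surfaces
$Y_t=\{G_t=0\}\subset\PP(a_0,\dots,a_3)$ are quasi-smooth. Their primitive
cohomology is a variation $W$ on $T$. By the residue calculus of Griffiths
and Steenbrink \cite{St},
$$
W_t^{3-q,\,q-1}\cong R(t)_{qe-a}\qquad(q=1,2,3),
$$
and the derivative of the period map in the direction $t_i$ is
multiplication by $M_i$, up to nonzero constants. Thus $\dim W=62$ and
$h^{2,0}(W)=9$.

Let $T^\mu\subset T$ be the five-dimensional subvariety
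$t_1=t_4=t_{23}=t_{26}=0$. Over it, the cube roots of unity act on $Y_t$
through $y_3$. We get a splitting $W=W_0\oplus W_1$, where $W_0$ is the
invariant part and $W_1$ is a hermitian space over $K$. Write
$W_1\otimes\C=W_+\oplus W_-$. At $t=0$, the spaces $W_0,W_+,W_-$ correspond
to the $m_j$ with $j\equiv0,1,2\pmod3$. Their Hodge numbers are $(5,10,5)$,
$(2,17,2)$ and $(2,17,2)$.

\subsection{Lemma}\label{ann}
{\em After shrinking $T$ around $0$, the following holds for all
$t\in T^\mu$. No nonzero homogeneous element of $R(t)$ of degree $<e$
annihilates $W_1^{2,0}\oplus W_1^{1,1}$.}

\begin{proof}
The condition is open, so we may take $t=0$. The annihilator is stable under
the diagonal symmetries of $G_0$. Two monomials have the same character for
this group only if their quotient is a Laurent monomial in the $u_i$.
Comparing the exponents of $y_3,y_2,y_1,y_0$ in turn, we see that the
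monomials \eqref{basis} have distinct characters. So it suffices to treat a
monomial $y^k$ in \eqref{basis} of degree $<e$.

If $k_2=62$, then $k_0\leq1$ and $k_3\leq2$, and
$$
y^km_1=-41\,y_0^{10+k_0}y_1^{40}y_2^{20}y_3^{22+k_3}\neq0.
$$
Otherwise $y^k$ divides $\sigma$. In the table below, the second column
follows from the first together with $\sum k_ia_i<e$.
$$
\begin{array}{l|c|c|c}
\text{case}&\text{upper bound for }k&j&\text{exponents of }m_j\\\hline
k_0\leq27,\ k_2\leq40,\ k_3\leq39&(27,40,40,39)&62&(27,40,40,39)\\
k_0\geq28&(36,10,15,15)&37&(36,24,57,31)\\
41\leq k_2\leq60&(13,15,60,22)&40&(29,26,60,37)\\
k_2=61&(2,2,61,3)&20&(14,13,61,18)\\
40\leq k_3\leq46,\ k_2\leq13&(13,15,13,46)&35&(16,22,13,48)\\
40\leq k_3\leq46,\ k_2\geq14&(5,6,23,46)&13&(18,8,33,46)\\
47\leq k_3\leq54&(9,10,16,54)&38&(9,24,16,54)\\
55\leq k_3\leq58&(4,5,8,58)&19&(4,12,39,58)\\
k_3=59&(2,2,4,59)&41&(2,26,19,60)\\
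k_3\geq60&(1,2,3,61)&52&(1,33,9,61)
\end{array}
$$
In each case $y^k$ divides $m_j$, where $3\nmid j$ and $|j|\geq2$. Then
$m_{-j}$ lies in $W_1^{2,0}\oplus W_1^{1,1}$. The product $y^km_{-j}$
divides $\sigma$, so it is nonzero.
\end{proof}

\subsection{Proposition}\label{monW}
{\em On $T^\mu$, the monodromy groups of $W_0$ and $W_1$ are $\SO(W_0)$ and
$\SU(W_1)$.}

\begin{proof}
It suffices to work on the line $G_0+\tau M_3$. There the periods are
hypergeometric, by the computation familiar from the Dwork family (see
\cite{Katz}).

Let $\Omega$ be the contraction of $dy_0\cdots dy_3$ with the weighted Euler
field. For $\beta>0$ with $\sum\beta_i=63q$, write
$$
\langle\beta\rangle=\Res\frac{y^{[\beta]}\,\Omega}{y_0y_1y_2y_3\,G_0^q}.
$$
There is a diagonal vector field $\xi_i$ with $\xi_i(u_l)=\delta_{il}u_i$.
Integrating by parts with it gives
$q\langle\beta+63\epsilon_i\rangle=(\beta_i/63)\langle\beta\rangle$, where
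$\epsilon_i$ is the $i$th unit vector.

Fix $j_0\in\{1,3\}$ and expand $\omega(\tau)=\Res\,m_{j_0}\Omega/(G_0+\tau M_3)$
in powers of $\tau$. Use the flat frame given by the classes
$\langle\beta(j)\rangle$. Up to a nonzero constant, the $j$th coordinate of
$\omega(\tau)$ is
$$
\sum_{j_0+3n\equiv j}f_n\tau^n,\qquad
f_n=\frac{(-1)^n}{n!}\prod_{i=0}^3
\Gamma\Bigl(\frac{\beta_i(j_0)+n\beta_i(3)}{63}\Bigr).
$$
The terms with $j_0+3n\equiv0\pmod{63}$ vanish, since that character does
not occur in $W$. We have $\beta(3)=3\,(17,1,1,2)$. Putting $\theta=n/21$,
we find
$$
\frac{f_{n+21}}{f_n}=\text{const}\cdot
\frac{\prod_{\alpha\in A}(\theta+\alpha)}{\prod_{c=1}^{21}(\theta+c/21)},
$$
where $A$ is the multiset
\begin{align*}
\tfrac1{63}+\{\tfrac1{17},\dots,\tfrac{16}{17},\,0,0,\tfrac16,\tfrac13,\tfrac23\}
&\qquad\text{for }j_0=1,\\
\tfrac1{21}+\{\tfrac1{17},\dots,\tfrac{16}{17},\,0,0,0,0,\tfrac12\}
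&\qquad\text{for }j_0=3.
\end{align*}
For $j_0=3$, cancel one factor $\theta+1/21$ and remove it from $A$. In both
cases the remaining parameters of the numerator and the denominator are
disjoint modulo $\Z$. So our series form a basis of solutions of an
irreducible hypergeometric equation in a constant multiple of $\tau^{21}$.
Its order is $21=\dim W_+$ for $j_0=1$, and $20=\dim W_0$ for $j_0=3$. Hence
the duals of $W_+$ and $W_0$ are the pull-backs of the corresponding
hypergeometric local systems.

We apply the results of Beukers and Heckman \cite{BH}. Modulo $\Z$, the
multiset $A$ is not stable under a nonzero translation, and it is not a union
of at most two cosets of finite subgroups. So the hypergeometric group is
primitive \cite[Thms.\,5.3, 5.8]{BH}. Since $A$ has a repeated element, the
local monodromy at infinity is not semisimple, and the group is infinite
modulo scalars. By \cite[Thm.\,6.5]{BH}, the derived group of the identity
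component of its Zariski closure is $\SL$, $\SO$ or $\mathrm{Sp}$. The last
two occur only if some translate of $A$ is stable under $x\mapsto-x$.

On $W_0$ a symmetric form is preserved, so we get $\SO(W_0)$. For $W_+$, a
symmetry of $A$ would fix its only repeated element $\frac1{63}$. It would
then send $\frac1{63}+\frac16$ to $\frac1{63}+\frac56$, which is not in $A$.
So we get $\SL(W_+)$.
\end{proof}

\subsection{Proposition}\label{curves}
{\em There is a dense set $\mathcal C$ of irreducible closed curves in
$T^\mu$ with the following property. Each $C\in\mathcal C$ contains a disc
along which some $K$-line $\Lambda\subset W_1$ consists of Hodge classes,
and:

{\rm(i)} for every nonzero $\gamma\in\Lambda$, the locus in $T$ where
$\gamma$ is a Hodge class coincides with the disc near each point of the
disc;

{\rm(ii)} at a very general point of the disc, $W$ has no Hodge classes
outside $\Lambda$.}

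\begin{proof}
Consider the following two open conditions on $t\in T^\mu$ and
$\gamma_\pm\in W_{\pm,t}^{1,1}$.
\begin{itemize}
\item[(a)] The map $A\mapsto(A\gamma_+,A\gamma_-)$ sends
$\langle M_3,\dots,M_{15}\rangle$ onto $W_+^{0,2}\oplus W_-^{0,2}$.
\item[(b)] The elements $M_1\gamma_-$, $M_4\gamma_-$, $M_{23}\gamma_+$,
$M_{26}\gamma_+$ of $W_0^{0,2}$ are independent.
\end{itemize}
They hold for $t=0$, $\gamma_+=m_{28}$, $\gamma_-=m_{56}$. Indeed, by
Lemma~\ref{ring} the images of $M_3,M_6,M_9,M_{12}$ in (a) are
$$
(0,m_{59}),\quad(0,m_{62}),\quad(m_{37},0),\quad(m_{40},0),
$$
and the elements in (b) are $m_{57},m_{60},m_{51},m_{54}$. Real points are
Zariski dense in $W_1^{1,1}$, so (a) and (b) also hold for some real class
$\gamma_++\gamma_-$ at $t=0$.

We now use Green's density argument \cite[Prop.\,5.20]{V2}. By (a), the map
from the bundle of real $(1,1)$-classes of $W_1$ to the flat space
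$W_1\otimes\mathbb R$ is a submersion at this class. So the points $t$
carrying a rational class $\gamma_++\gamma_-$ that satisfies (a) and (b) are
dense in a neighbourhood of $0$.

Fix such a point and class, and let $\Lambda=K(\gamma_++\gamma_-)$. By (a),
the Hodge locus of this class in $T^\mu$ is near $t$ a smooth curve. Take a
small disc in it on which (a) and (b) hold. All of $\Lambda$ stays Hodge on
the disc. Hodge loci are algebraic, so the disc lies in an irreducible curve
$C$.

A nonzero element of $\Lambda$ has the form
$\gamma=c\gamma_++\bar c\gamma_-$ with $c\neq0$. Write a tangent vector to
$T$ as $A=A_0+A_++A_-$, where $A_0$ is tangent to $T^\mu$,
$A_+\in\langle M_1,M_4\rangle$ and $A_-\in\langle M_{23},M_{26}\rangle$.
Suppose $A\gamma=0$. Its component in $W_0$ is
$\bar cA_+\gamma_-+cA_-\gamma_+$, so $A_+=A_-=0$ by (b). Then $A_0$ lies in
the kernel of the map in (a), which is a line. Hence the Hodge locus of
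$\gamma$ in $T$ has one-dimensional tangent spaces along the disc. This
proves (i).

By Lemma~\ref{ring}, multiplication by $m_{15}\in W_0^{2,0}$ is injective on
$\langle M_3,\dots,M_{15}\rangle$. So is multiplication by
$m_{26}\in W_1^{2,0}$. Thus the period maps of $W_0$ and $W_1$ are immersions
near $0$, and both variations have infinite monodromy on our curves. These
curves have codimension $4$, while $h^{2,0}(W_0)=5$ and $2h^{2,0}(W_1)=8$. By
Propositions~\ref{ZP} and~\ref{monW}, the curves for which (ii) fails are not
dense. We discard them.
\end{proof}

\section{Pull-backs}\label{pull}

Fix $s\geq4$, and put $d=se$ and $S=\C[x_0,\dots,x_3]$. Let
$$
B\subset T\times\bigoplus_{i=0}^3S_{sa_i}
$$
be the open set of pairs $(t,Q)$ such that the $Q_i$ have no common zero in
$\PP^3$ and $F=G_t(Q)$ defines a smooth surface $X$. By Bertini's theorem,
$B\to T$ is surjective. Write $B_t$, $B_C$, $B^\mu$ for the parts of $B$ over
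$t$, $C$, $T^\mu$. Let
$$
\Phi:B\longrightarrow U_d,\qquad(t,Q)\mapsto G_t(Q).
$$

Let $V$ be the variation of primitive cohomology on $U_d$. The finite map
$\pi:X\to Y_t$ given by $Q$ embeds $W$ in $\Phi^*V$. We write
$$
\Phi^*V=W\perp E,\qquad h^{2,0}(E)=\binom{d-1}3-9.
$$
On Jacobian rings, $\pi^*$ is given up to constants by
$m\mapsto m(Q)\Jac$, where $\Jac=\det(\partial Q_i/\partial x_k)$.

\subsection{Lemma}\label{first}
{\em The map $\Phi$ is an immersion. Let $b\in B^\mu$ and $A\in S_d$. If
multiplication by $A$ in the Jacobian ring of $F=\Phi(b)$ sends
$W_1^{2,0}\oplus W_1^{1,1}$ into $W^{1,1}\oplus W^{0,2}$, then $A$ lies in
the image of $d\Phi_b$.}

\begin{proof}
Write $G=G_t$, and regard $P$ as a subring of $S$ through $Q$. Then $S$ is a
free $P$-module. Choose a homogeneous basis $b_0=1,b_1,b_2,\dots$, with
$\deg b_l>0$ for $l>0$. If $J_G$ is the Jacobian ideal of $G$, then
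\begin{equation}\label{free}
S/J_GS=\bigoplus_lR(t)\,b_l.
\end{equation}

The image of $d\Phi_b$ is $P_e+(J_GS)_d$. The $M_i$ are independent in
\eqref{free}. The forms $(\partial_iG)(Q)$ are a regular sequence, and their
Koszul relations have degrees $2d-sa_i-sa_k>d$. So $d\Phi_b$ is injective.

The ideals $J_F\subset J_GS$ are complete intersections of codimension four.
By the chain rule, the transition matrix between their generators has
determinant $\Jac$. Hence $J_F:\Jac=J_GS$ \cite[Cor.\,2.3.10]{BrH}. The
hypothesis on $A$ therefore says that $Am\in P+J_GS$ for every $m$ in
$W_1^{2,0}$ or $W_1^{1,1}$.

Write $A=\sum A_lb_l$ with $A_l\in P$. For $l>0$, the element $A_l$ has
weighted degree $<e$, and by \eqref{free} it annihilates all such $m$ in
$R(t)$. Lemma~\ref{ann} gives $A_l\in J_G$. Thus $A\in P_e+(J_GS)_d$.
\end{proof}

\subsection{Proposition}\label{rigid}
{\em Let $b\in B^\mu$, and let $V'$ be a rational subspace of $V_{\Phi(b)}$
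with $W_1\subset V'\subset W$. Let $f$ be a holomorphic map from a reduced
irreducible germ to $(U_d,\Phi(b))$. Suppose that the flat extension of $V'$
is a Hodge substructure along $f$. Then $f$ factors through the germ of $B$
at $b$.}

\begin{proof}
By curve selection we may assume that $f$ is an arc. Choose coordinates
$(u,v)$ on $U_d$ in which the germ of $B$ is $\{v=0\}$, and extend $W$ and
$E$ as flat subspaces. Write $f(z)=(u(z),v(z))$. Suppose that
$v(z)=z^kv_0+O(z^{k+1})$ with $v_0\neq0$.

Let $p\in\{1,2\}$ and $w\in F^pW_1$. Extend $w$ to a holomorphic section
$w(z)$ of $F^pV'$ along the arc. In a local frame $\eta_l(u,v)$ of $F^pV$,
write $w(z)=\sum c_l(z)\eta_l(u(z),v(z))$. Then
$$
w(z)-\sum c_l(z)\,\eta_l(u(z),0)
=z^k\sum c_l(0)\,\partial_{v_0}\eta_l(0,0)+O(z^{k+1}).
$$
The vector $w(z)$ has no component in $E$. At the point $(u(z),0)$, the
Hodge filtration is compatible with $V=W\perp E$. So the $E$-component of
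the left side lies in $F^pE$ at that point. Divide by $z^k$ and let
$z\to0$. We find that the derivative of $w$ in the direction $v_0$ has no
$E$-component in $V/F^pV$.

This holds for all such $p$ and $w$. By Lemma~\ref{first}, $v_0$ is tangent
to $B$, which is a contradiction.
\end{proof}

\subsection{Proposition}\label{monE}
{\em For every $t\in T$, the monodromy group of $\Phi^*V$ on $B_t$ is
$\SO(E)$. In particular, $E$ has no nonzero Hodge class at a very general
point of $B_t$.}

\begin{proof}
The monodromy on $W$ is trivial, so it is enough to obtain $\SO(E)$ from a
subfamily. We fix general $Q_0,Q_1,Q_2$ and vary $Q_3$.

Embed the total space of $\mathcal O_{\PP^3}(sa_3)$ in projective space as
the cone over a Veronese variety, minus its vertex. In it, consider
$$
\Theta=\{G_t(Q_0,Q_1,Q_2,y_3)=0\}.
$$
This is a projective threefold, because $G_t$ is monic in $y_3$. Our surfaces
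$X$ are its hyperplane sections $y_3=Q_3$. By Bertini's theorem, $\Theta$ is
singular only at the finite set $\Sigma=\{Q_0=Q_1=Q_2=y_3=0\}$. Put
$\Theta^\circ=\Theta\setminus\Sigma$.

\smallskip
\emph{The invariant classes.} Consider the smooth connected sixfold
$$
\mathcal J=\{(x,y):y\neq0,\ G_t(y)=0\}\subset
\textstyle\bigoplus_i\mathcal O_{\PP^3}(sa_i).
$$
It maps to $Y_t$, and the fibres are finite quotients of $\C^4\setminus0$.
Hence $H^2(\mathcal J,\Q)=H^2(Y_t,\Q)$. We obtain $\Theta^\circ$ from
$\mathcal J$ by imposing $y_i=Q_i(x)$ for $i=0,1,2$ in turn. At each step we
take the preimage of a general hyperplane under a map to the total space of
$\mathcal O(sa_i)$. This map has four-dimensional image, and all its
nonempty fibres have dimension $2-i$.

By the Lefschetz theorem with large fibres \cite[Part II, \S1.1]{GM}, each
of these inclusions is bijective on $\pi_r$ for $r\leq2$ and surjective on
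$\pi_3$. So $\Theta^\circ$ is connected and
$H^2(\Theta^\circ,\Q)=H^2(Y_t,\Q)$. The universal hyperplane section of
$\Theta^\circ$ is a projective bundle over $\Theta^\circ$. The global
invariant cycle theorem \cite[4.1.1]{HodgeII} therefore shows that the
monodromy invariants in $H^2(X,\Q)$ are exactly $\pi^*H^2(Y_t,\Q)$.

\smallskip
\emph{The vanishing cycles.} Di Gennaro and Franco \cite[Thm.\,3.1]{DF} treat
hyperplane sections of an irreducible projective variety with isolated
singularities. They prove that the orthogonal complement of the invariants
is spanned by the set $\Delta$ of vanishing cycles of tangent hyperplanes and
their monodromy translates. So $\Delta$ spans $E$.

The discriminant in $S_{sa_3}$ is the union of the dual variety
$\Theta^\vee$, which is irreducible, and of the hyperplanes $H_q$ of sections
through $q\in\Sigma$. Let $\Pi$ be the fundamental group of its complement.
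Let $N$ be the normal subgroup generated by meridians of $\Theta^\vee$. These
meridians act as the reflections in the elements of $\Delta$, and $\Delta$ is
a single $\Pi$-orbit.

We claim that $\Delta$ is a single $N$-orbit. The equations of any three of
the $H_q$ are independent. By Zariski's theorem on nodal line arrangements,
$\Pi/N=\pi_1(S_{sa_3}\setminus\bigcup H_q)$ is abelian. It acts transitively
on the set of $N$-orbits in $\Delta$.

Given $q$, choose a point of $\Theta^\circ$ where $\Theta\to\PP^3$ is
\'etale, lying over a different point of $\PP^3$ than $q$. We can prescribe
the $2$-jet of $Q_3$ there and its value at $q$. So there is a section
through $q$ with an ordinary node at the chosen point. Loops near this
section preserve the vanishing cycle of the node up to sign, and one of them
is a meridian of $H_q$. Thus each generator of $\Pi/N$ fixes an $N$-orbit. As
the action is abelian and transitive, it is trivial. This proves the claim.

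By Deligne's lemma on groups generated by one orbit of reflections
\cite[4.4.2]{WeilII}, the image of $N$ is finite or Zariski dense in
$\mathrm O(E)$. It acts absolutely irreducibly and preserves an indefinite
real form, so it is not finite.
\end{proof}

\section{The components}\label{comp}

For $C\in\mathcal C$, let $N_C$ be the closure of $\Phi(B_C)$ in $U_d$. It is
irreducible. By Propositions~\ref{curves} and~\ref{monE}, the primitive Hodge
classes at a very general point of $B_C$ over the disc are exactly $\Lambda$.
Hence $N_C\subset\NL(d)$, and its very general member has Picard number
three. By Lemma~\ref{first},
\begin{equation}\label{dim}
\dim N_C=1+\sum_{i=0}^3\binom{sa_i+3}3.
\end{equation}
We have $\sum a_i^3>3.5\cdot10^{10}$ and $12e^2<1.1\cdot10^{11}$. Since
$s\geq4$, it follows that $\dim N_C>\frac16s^3\sum a_i^3>2d^2+11$. Using
$\dim U_d=\binom{d-1}3+2d^2+2$, we get
\begin{equation}\label{codim}
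\codim_{U_d}N_C<\binom{d-1}3-9=h^{2,0}(E).
\end{equation}

\subsection{Proposition}\label{max}
{\em The curves $C\in\mathcal C$ for which $N_C$ is not a component of
$\NL(d)$ are not dense in $T^\mu$.}

\begin{proof}
Suppose that they are dense. For each of them, choose an irreducible closed
subvariety $N'_C\subset\NL(d)$ that strictly contains $N_C$. Among the closed
subsets $Z\subset U_d$ such that the curves with $N'_C\subset Z$ are dense,
take a minimal one. Then $Z$ is irreducible and contains $\Phi(B^\mu)$. From
now on we only consider curves with $N'_C\subset Z$.

\smallskip
\emph{The variation splits over $Z$.} Let $\nu:\widetilde Z\to Z$ be the
normalization, and let $M$ be the monodromy group of $V$ on $\widetilde Z$.
The fibre product $B^\mu\times_Z\widetilde Z$ is finite and surjective over
$B^\mu$. Let $B^*\subset B^\mu$ be the dense open set obtained by removing
the images of its components that do not dominate $B^\mu$.

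Take $b\in B^*$ and $z\in\nu^{-1}(\Phi(b))$. Then $(b,z)$ lies on a finite
cover of $B^\mu$ that maps to $\widetilde Z$. So, on the fibre
$V_z=W_b\perp E_b$, the group $M$ contains the monodromy group of $B^\mu$. In
particular it contains $\SO(E_b)$, by Proposition~\ref{monE}.

Lemma~\ref{group} gives a decomposition $V_z=V'_z\perp V''_z$. By the
uniqueness statement in that lemma, it comes from a splitting of variations
$$
V=V'\perp V''\quad\text{on }\widetilde Z,
$$
which does not depend on $(b,z)$. The monodromy group of $V''$ is
$\SO(V'')$. For every pair $(b,z)$ as above, we have $V'_z\subset W_b$.

\smallskip
\emph{Choice of a curve.} By \eqref{codim}, each $N'_C$ has codimension
$<h^{2,0}(V'')$ in $Z$. The monodromy group of $V$ on $N'_C$ contains a
conjugate of $\SO(E)$, and $\dim V'\leq62<\dim E$. So $V''$ has infinite
monodromy on every $N'_C$ that meets the smooth locus of $Z$. Apply
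Proposition~\ref{ZP}(i) to $V''$ on this smooth locus. Together with the
minimality of $Z$, it allows us to choose $C$ so that
\begin{itemize}
\item $B_C$ meets $B^*$, and $N'_C$ meets the smooth locus of $Z$;
\item $V''$ has no nonzero Hodge class at a very general point of $N'_C$.
\end{itemize}

\smallskip
\emph{The contradiction.} Take a very general point $b\in B_C\cap B^*$ over
the disc of Proposition~\ref{curves}. The Hodge classes of $V$ at $b$ are
then the elements of $\Lambda\subset W_1$. Choose an irreducible subvariety
of $\widetilde Z$ that maps onto $N'_C$, a point $z$ on it over $\Phi(b)$,
and an irreducible analytic germ $\mathcal A$ of it at $z$. Thus
$\dim\mathcal A=\dim N'_C$.

Every point of $\mathcal A$ carries a nonzero Hodge class of $V$. By Baire's
theorem, a single rational class $\gamma\neq0$ is Hodge on all of
$\mathcal A$. Looking at the point $z$, we get $\gamma\in\Lambda$. The
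component of $\gamma$ in $V''$ is also Hodge on $\mathcal A$, so it vanishes
by the choice of $C$. Hence $V'_z\cap W_1\neq0$.

Now $V'_z$ is stable under the monodromy group of $B^\mu$. By
Proposition~\ref{monW}, this group acts irreducibly over $\Q$ on $W_1$.
Therefore
$$
W_1\subset V'_z\subset W_b.
$$
By Proposition~\ref{rigid}, the map $\mathcal A\to U_d$ factors through the
germ of $B$ at $b$. Since $\gamma$ is Hodge along $\mathcal A$,
Proposition~\ref{curves}(i) shows that it factors through $B_C$. So
$\dim N'_C\leq\dim N_C$, contrary to the choice of $N'_C$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
By Proposition~\ref{max}, the curves $C\in\mathcal C$ for which $N_C$ is a
component of $\NL(d)$ are dense in $T^\mu$. These components have Picard
number three and consist generically of surfaces of the form \eqref{eq}.
Their dimension is given by \eqref{dim}, and they are exceptional by
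\eqref{codim}. The closure of their union contains $\Phi(B^\mu)$, which has
dimension $\dim N_C+4$ by Lemma~\ref{first}. So there are infinitely many of
them.\qed

\begin{thebibliography}{99}

\bibitem{Adh} V. Adhihetty, \emph{Special low codimension loci in moduli of
degree $d$ surfaces}, arXiv:2612.47257.

\bibitem{BKU1} G. Baldi, B. Klingler and E. Ullmo, \emph{On the distribution
of the Hodge locus}, Invent. Math. \textbf{235} (2024), 441--487;
arXiv:2107.08838.

\bibitem{BKU2} G. Baldi, B. Klingler and E. Ullmo, \emph{Non-density of the
exceptional components of the Noether--Lefschetz locus}, arXiv:2312.11246.

\bibitem{BH} F. Beukers and G. Heckman, \emph{Monodromy for the
hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989),
325--354.

\bibitem{BrH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge
University Press, 1993.

\bibitem{CHM} C. Ciliberto, J. Harris and R. Miranda, \emph{General
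components of the Noether--Lefschetz locus and their density in the space of
all surfaces}, Math. Ann. \textbf{282} (1988), 667--680.

\bibitem{Dan} A. Dan, \emph{On a conjecture of Harris}, arXiv:2204.08079.

\bibitem{HodgeII} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math.
IH\'ES \textbf{40} (1971), 5--57.

\bibitem{WeilII} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math.
IH\'ES \textbf{52} (1980), 137--252.

\bibitem{DF} V. Di Gennaro and D. Franco, \emph{Monodromy of a family of
hypersurfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 517--529.

\bibitem{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory},
Springer, 1988.

\bibitem{Katz} N. M. Katz, \emph{Another look at the Dwork family}, in
Algebra, arithmetic, and geometry, Vol. II, Progr. Math. \textbf{270},
Birkh\"auser, 2009, 89--126.

\bibitem{Lopez} A. F. Lopez, \emph{Noether--Lefschetz theory and the Picard
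group of projective surfaces}, Mem. Amer. Math. Soc. \textbf{89} (1991),
no.~438.

\bibitem{St} J. Steenbrink, \emph{Intersection form for quasi-homogeneous
singularities}, Compositio Math. \textbf{34} (1977), 211--223.

\bibitem{V1} C. Voisin, \emph{Contrexemple \`a une conjecture de J. Harris},
C. R. Acad. Sci. Paris S\'er. I \textbf{313} (1991), 685--687.

\bibitem{V2} C. Voisin, \emph{Hodge theory and complex algebraic geometry
II}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
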